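\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zf}{\zeta_{\rm f}}
\newcommand{\ff}{\underline{f}}
\newcommand{\spp}{{\mathfrak S}_p}
\newcommand{\unp}{\{1,\ldots,p\}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem*{Ex}{Example}

\title{A telescoping proof of Fischler's symmetry theorem\\ for multiple series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convergent $p$-fold series of hypergeometric type is a linear form in multiple zeta values of depth at most $p$. Fischler proved that the symmetries of the summand under $(\Z/2\Z)^p\rtimes\spp$ pass to the depth $p$ part of this form. His proof rests on the expansions in multiple polylogarithms due to Zlobin and to Cresson, Fischler and Rivoal. We give a short self-contained proof, based on one telescoping identity in which every series converges. The identity displays the depth $p$ part, and an induction on $p$ gives the rest of the linear form, with all the required restrictions on the indices. Neither polylogarithms nor regularization are needed.
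\end{abstract}

\section{Introduction}

For positive integers $s_1,\ldots,s_q$ with $s_1\geq2$, the number
$$\zeta(s_1,\ldots,s_q)=\sum_{k_1>\ldots>k_q\geq1}k_1^{-s_1}\cdots k_q^{-s_q}$$
is a {\em multiple zeta value} of {\em depth} $q$. To study the linear independence of these numbers, one looks for linear forms in which only a few of them occur. A source of linear forms is the series
\begin{equation}\label{series}
\sum_{k_1\geq\ldots\geq k_p\geq1}R(k_1,\ldots,k_p),\qquad
R=\frac{P(k_1,\ldots,k_p)}{(k_1+r_1)_{n_1+1}^{A_1}\cdots(k_p+r_p)_{n_p+1}^{A_p}}.
\end{equation}
Here $p\geq1$, the $A_i,n_i,r_i$ are non-negative integers, $(k)_{n+1}=k(k+1)\cdots(k+n)$, and $P$ is a polynomial over a subfield $\K$ of $\C$.

When $p=1$ and $R$ is an odd function of $k_1+r_1+n_1/2$, the even zeta values are absent from \eqref{series}. Rivoal \cite{R} and Ball and Rivoal \cite{BR} used this to show that infinitely many odd zeta values are irrational. With Hoffman's basis conjecture in view, Fischler \cite[Theorem 3.1]{F} extended the phenomenon to all $p$. He lets signed permutations act on the variables $k_i+r_i+n_i/2$, and shows that if a subgroup multiplies $R$ by a character, then it multiplies the formal depth $p$ part of \eqref{series} by the same character. The purpose of this text is to give a simpler proof of that result, which is stated in full as Theorem~\ref{main} below.

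\bigskip

The proof in \cite{F} has three steps. First, the expansion of \eqref{series} in multiple zeta values is quoted from Zlobin \cite{Z1} and from Cresson, Fischler and Rivoal \cite{CFR}. Next, the coefficients in depth $p$ are found by going back through Zlobin's proof. Last, these coefficients are shown to depend equivariantly on $R$. Almost all the work lies in the first two steps. One inserts a factor $z^{k_1}$, expands $R$ in partial fractions, and converts each term into multiple polylogarithms with coefficients rational in $z$. Then one lets $z\to1$, although the individual terms may diverge. In \cite{CFR} the passage to $z=1$ requires regularized multiple zeta values.

We replace these two steps by the identity \eqref{rec}. The idea is to move all the poles in the variable $k_i$, at once, to the point $-(p-i)$. This has three advantages.
\begin{itemize}
\item The shift $k_i\mapsto k_i+p-i$ turns weak inequalities into strict ones. So the main term is already a linear form in multiple zeta values of depth exactly $p$.
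\item If the variables are treated in the order $k_p,\ldots,k_1$, the other terms are {\em convergent} $(p-1)$-fold series, even when $R$ has polynomial parts.
\item If the poles in the different variables lie in disjoint, suitably ordered intervals, the same is true in each of these series. So the same induction gives the finer restrictions on the indices, which are the ones relevant to Hoffman's conjecture.
\end{itemize}

Several ingredients are known. The closest earlier argument is Zlobin's, as presented in \cite[Lemmas 1 and 3]{Z2}. Working with power series in $z$, he shifts poles towards $0$ one unit at a time, and removes polynomial parts by summation while keeping track of partial sums of degrees. Each operation has its own double induction. Shifts with boundary terms are also standard in symbolic summation; see for instance \cite[\S2]{AS}. Our Lemma~\ref{one} is a form of the classical reduction of rational functions modulo differences \cite{A}, and the numbers $c_s(f)$ in it are the discrete residues of Chen and Singer \cite[\S2.2]{CS}. For its use in depth 1, see the appendix to \cite{D}. The idea of concluding by means of an equivariant linear map is Fischler's. Our contribution is the identity \eqref{rec}, with the three properties above. No result from these references is assumed in the proof.

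\bigskip

Section \ref{sec2} establishes the expansion of \eqref{series}, and Section \ref{sec3} deduces the symmetry theorem. Section \ref{sec4}, which is not needed for that theorem, records a by-product in depth $p-1$.

\section{Expansion of a Multiple Series}\label{sec2}

We state the expansion in \S\ref{s21}. After a lemma in one variable (\S\ref{s22}), we prove the telescoping identity (\S\ref{s23}) and iterate it (\S\ref{s24}).

\subsection{Notation and Statement}\label{s21}

The degree of a rational function is that of its numerator minus that of its denominator, with $\deg0=-\infty$. As in \cite{F}, we assume throughout the convergence condition
\begin{equation}\label{cv}
\sum_{i=1}^j(1+\deg_{k_i}R)<0\quad\mbox{for all }j\in\unp.
\end{equation}

For $f\in\C(k)$ and $s\geq1$, let $c_s(f)$ be the sum, over all $a\in\C$, of the coefficients of $(k+a)^{-s}$ in the partial fraction expansion of $f$. Letting $k\to\infty$ in $kf(k)$ shows that
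\begin{equation}\label{res}
c_1(f)=0\quad\mbox{if }\deg f\leq-2.
\end{equation}

Let $V\simeq\C(k)^{\otimes p}$ be the complex vector space spanned by the products $f_1(k_1)\cdots f_p(k_p)$ of rational functions. It contains $R$. Let $W$ be the complex vector space with a basis of formal symbols $\zf(s_1,\ldots,s_p)$, indexed by $p$-tuples of positive integers. Since each $c_s$ is linear, there is a linear map $\Phi:V\to W$ such that
$$\Phi\big(f_1(k_1)\cdots f_p(k_p)\big)=\sum_{s_1,\ldots,s_p\geq1}c_{s_1}(f_1)\cdots c_{s_p}(f_p)\,\zf(s_1,\ldots,s_p).$$
We write $W'_\K$ for the $\K$-span of the symbols with $s_1\geq2$, and $\varphi:W'_\K\to\C$ for the $\K$-linear map that replaces $\zf$ by $\zeta$.

\begin{Th}\label{dec}
We have $\Phi(R)\in W'_\K$, and the series \eqref{series} equals $\varphi(\Phi(R))$ plus a $\K$-linear combination of $1$ and multiple zeta values of depth less than $p$. Each $\zeta(s_1,\ldots,s_q)$, $1\leq q\leq p$, with a non-zero coefficient in this expression has the following property.
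\begin{itemize}
\item[$(a)$] The set $\unp$ can be cut into non-empty intervals $I_1<\ldots<I_q$ such that $s_j\leq\sum_{i\in I_j}A_i$ for all $j$.
\end{itemize}
If moreover
\begin{equation}\label{sep}
r_i\geq r_{i+1}+n_{i+1}+1\quad\mbox{for }1\leq i<p,
\end{equation}
then it has two further properties.
\begin{itemize}
\item[$(b)$] The intervals can be chosen so that $s_j\leq\max_{i\in I_j}A_i$ for all $j$.
\item[$(c)$] The number of $j$ with $s_j=1$ is at most the number of $i$ with $\deg_{k_i}R\geq-1$.
\end{itemize}
\end{Th}

This contains Theorems 2.1 and 2.3 of \cite{F}. Indeed, $(a)$ gives $\sum s_j\leq\sum A_i$, and $(b)$ gives $i_1<\ldots<i_q$ with $s_j\leq A_{i_j}$. When $\deg_{k_i}R\leq-2$ for all $i$, $(c)$ gives $s_j\geq2$ for all $j$.

\subsection{Moving the Poles in One Variable}\label{s22}

Let $F$ be the ring of all $f\in\K(k)$ whose finite poles belong to $\{0,-1,-2,\ldots\}$. For $f\in F$ we put
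$$f^+(k)=f(k+1),\qquad\delta(f)=1+\deg f,\qquad\Pi(f)=\{a\geq0:\ -a\mbox{ is a pole of }f\}.$$

\begin{Lem}\label{one}
Let $f\in F$ have poles of order at most $A$, let $m\geq0$ be an integer, and put $\bar f=\sum_{s\geq1}c_s(f)(k+m)^{-s}$. Then there is $u\in F$, with poles of order at most $A$, such that
$$f-\bar f=u-u^+\qquad\mbox{and}\qquad\deg u\leq\max(-1,\delta(f)).$$
If $\Pi(f)\subset[m,b)$ for some integer $b$, then $\Pi(u)\subset[m,b-1)$.
\end{Lem}

\begin{proof}
We construct $u$ term by term from the partial fraction expansion of $f$. The polynomial part, if non-zero, is $U-U^+$ for some $U\in\K[k]$ of degree $\delta(f)$. For a polar term we have $(k+a)^{-s}-(k+m)^{-s}=v-v^+$, where
$$v=-\sum_{m\leq t<a}(k+t)^{-s}\quad\mbox{if }a\geq m,\qquad\quad v=\sum_{a\leq t<m}(k+t)^{-s}\quad\mbox{if }a<m.$$
The assertions on the degree and the poles can be read off these formulas.
\end{proof}

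Note that $\bar f$ also has poles of order at most $A$, and that $\delta(\bar f)\leq0$. By \eqref{res}, $\delta(f)<0$ implies $\delta(\bar f)<0$.

\subsection{A Telescoping Identity}\label{s23}

For $\ff=(f_1,\ldots,f_p)\in F^p$ we write $\delta_i=\delta(f_i)$ and
$$S_N(\ff)=\sum_{N\geq k_1\geq\ldots\geq k_p\geq1}f_1(k_1)\cdots f_p(k_p),$$
with $S_N=1$ for the empty tuple. We call $\ff$ {\em convergent} if $\delta_1+\ldots+\delta_j<0$ for all $j\in\unp$. In that case the infinite series $S(\ff)=\lim_N S_N(\ff)$ converges absolutely. To see this, sum over $k_1,k_2,\ldots$ in turn, using $f_i(k)=O(k^{\delta_i-1})$ and the bound $\sum_{k\geq\ell}k^{d-1}=O(\ell^d)$ for $d<0$.

Let $\ff$ be convergent. Apply Lemma \ref{one} to each $f_i$ with $m=p-i$, obtaining $\bar f_i$ and $u_i$. For $1\leq i<p$, define a function $h_i\in F$ and a $(p-1)$-tuple $\ff^{(i)}$ by
$$h_i=u_i\,\bar f_{i+1}-f_i\,u_{i+1}^+,\qquad\ff^{(i)}=(f_1,\ldots,f_{i-1},h_i,\bar f_{i+2},\ldots,\bar f_p).$$

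\begin{Prop}\label{key}
The tuples $\ff^{(i)}$ and $(f_1,\ldots,f_{p-1})$ are convergent, and
\begin{equation}\label{rec}
S(\ff)=\sum_{\substack{s_1\geq2\\ s_2,\ldots,s_p\geq1}}\Big(\prod_{i=1}^pc_{s_i}(f_i)\Big)\zeta(s_1,\ldots,s_p)+\sum_{i=1}^{p-1}S(\ff^{(i)})+u_p(1)\,S(f_1,\ldots,f_{p-1}).
\end{equation}
\end{Prop}

\begin{proof}
The tuple $(f_1,\ldots,f_{p-1})$ is convergent by definition. Lemma \ref{one} and $\delta(\bar f_{i+1})\leq0$ give
\begin{equation}\label{degh}
\delta(h_i)\leq\max(\deg u_i,\ \delta_i+\deg u_{i+1})\leq\max(-1,\ \delta_i,\ \delta_i+\delta_{i+1}).
\end{equation}
Adding $\delta_1+\ldots+\delta_{i-1}$ to any of the last three numbers gives a negative result. The entries of $\ff^{(i)}$ after $h_i$ have $\delta\leq0$, so $\ff^{(i)}$ is convergent.

Since $S_N$ is multilinear,
$$S_N(\ff)-S_N(\bar f_1,\ldots,\bar f_p)=\sum_{i=1}^pS_N(f_1,\ldots,f_{i-1},\,u_i-u_i^+,\,\bar f_{i+1},\ldots,\bar f_p).$$
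In the $i$-th term we sum over $k_i$ first. With $k_0=N$ and $k_{p+1}=1$, this gives
$$\sum_{k_i=k_{i+1}}^{k_{i-1}}\big(u_i(k_i)-u_i^+(k_i)\big)=u_i(k_{i+1})-u_i^+(k_{i-1}).$$
For $1\leq i<p$, the lower endpoint in the $i$-th term and the upper endpoint in the $(i+1)$-th term together contribute $S_N(\ff^{(i)})$. Two endpoints remain, and we obtain
\begin{multline*}
S_N(\ff)=S_N(\bar f_1,\ldots,\bar f_p)+\sum_{i=1}^{p-1}S_N(\ff^{(i)})\\
+u_p(1)\,S_N(f_1,\ldots,f_{p-1})-u_1(N+1)\,S_N(\bar f_2,\ldots,\bar f_p).
\end{multline*}
Now let $N\to\infty$. As $\delta_1<0$, we have $\deg u_1\leq-1$, so the last term is $O(N^{-1}(\log N)^{p-1})$ and tends to $0$. We also have $c_1(f_1)=0$ by \eqref{res}. Finally, the substitution $\ell_i=k_i+p-i$ maps the range $k_1\geq\ldots\geq k_p\geq1$ bijectively onto $\ell_1>\ldots>\ell_p\geq1$, and $\bar f_i(k_i)=\sum_sc_s(f_i)\ell_i^{-s}$. Hence $S_N(\bar f_1,\ldots,\bar f_p)$ tends to the first sum in \eqref{rec}.
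\end{proof}

\begin{Ex}
Let $f_1=\frac1{k(k+1)}$ and $f_2=\frac1k$. Expanding in partial fractions would split $S(f_1,f_2)$ into two divergent series. Here instead $\bar f_1=0$, $u_1=\bar f_2=1/k$ and $u_2=0$. So $h_1=1/k^2$, and \eqref{rec} reads $S(f_1,f_2)=\zeta(2)$.
\end{Ex}

\subsection{Proof of Theorem \ref{dec}}\label{s24}

Let $\nu(\ff)$ be the number of $i$ with $\delta_i\geq0$. Call $\ff$ {\em separated} if there are integers $b_0>b_1>\ldots>b_p\geq0$ such that $\Pi(f_i)\subset[b_i,b_{i-1})$ for all $i$.

Each monomial $k_1^{e_1}\cdots k_p^{e_p}$ of $P$ gives a tuple $f_i=k^{e_i}/(k+r_i)_{n_i+1}^{A_i}$ with $\deg f_i\leq\deg_{k_i}R$. This tuple is convergent by \eqref{cv}. Under \eqref{sep} it is separated, with $b_0=r_1+n_1+1$ and $b_i=r_i$ for $i\geq1$. By \eqref{res}, the element $\Phi(\prod f_i(k_i))$ lies in $W'_\K$, and its image under $\varphi$ is the first sum in \eqref{rec}.

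Iterating \eqref{rec} expresses $S(\ff)$ as a $\K$-linear combination of $1$ and multiple zeta values, in which that first sum is the depth $p$ part and all other terms have smaller depth. By linearity, it remains to prove the following assertion.

\medskip

{\em Let $\ff\in F^p$ be convergent, each $f_i$ having poles of order at most $A_i$. Then every non-empty index $(s_1,\ldots,s_q)$ produced by iterating \eqref{rec} satisfies $(a)$. If $\ff$ is separated, the index satisfies $(b)$ and has at most $\nu(\ff)$ entries equal to $1$.}

\medskip

We use induction on $p$. A non-zero term of the first sum in \eqref{rec} has $s_i\leq A_i$ for all $i$, and by \eqref{res} it has $s_i=1$ only if $\delta_i\geq0$. This settles these terms, and the case $p=1$. For the indices coming from $S(f_1,\ldots,f_{p-1})$, apply the induction hypothesis and add $p$ to the last interval.

Consider now $S(\ff^{(i)})$. The poles of $h_i$ have order at most $A_i+A_{i+1}$. Any cutting of the $p-1$ places of $\ff^{(i)}$ into intervals gives a cutting of $\unp$, on replacing the place of $h_i$ by the pair $\{i,i+1\}$. So $(a)$ follows from the induction hypothesis.

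Suppose that $\ff$ is separated. Then $b_j\geq p-j$ for all $j$, so the last assertion of Lemma~\ref{one} applies to every $f_j$. Thus
\begin{align*}
\Pi(\bar f_{i+1})&\subset\{p-i-1\},&\Pi(u_i)&\subset[p-i,b_{i-1}),\\
\Pi(u_{i+1}^+)&\subset[p-i,b_i),&\Pi(f_i)&\subset[b_i,b_{i-1}).
\end{align*}
The two sets on each line are disjoint, so the poles of $h_i$ have order at most $\max(A_i,A_{i+1})$. All four sets lie in $[p-i-1,b_{i-1})$, so $\ff^{(i)}$ is separated by the integers
$$b_0>\ldots>b_{i-1}>p-i-1>\ldots>0,$$
of which the last $p-i$ are consecutive. Finally $\nu(\ff^{(i)})\leq\nu(\ff)$. Indeed $\delta(\bar f_j)<0$ whenever $\delta_j<0$, and \eqref{degh} shows that $\delta(h_i)<0$ whenever $\delta_i$ and $\delta_{i+1}$ are both negative. The induction hypothesis, applied with the bound $\max(A_i,A_{i+1})$ for $h_i$, now gives $(b)$ and the bound on the number of entries equal to $1$.\qed

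\section{Symmetries of the Depth $p$ Part}\label{sec3}

We recall the two actions defined in \cite{F} and state the main theorem (\S\ref{s31}). Its proof (\S\ref{s32}) reduces to a computation in one variable.

\subsection{Statement of the Main Theorem}\label{s31}

Put $K_i=k_i+r_i+n_i/2$, and regard the elements of $V$ as functions of $K_1,\ldots,K_p$. Let $G=\{\pm1\}^p\rtimes\spp$ be the group of signed permutations. An element $g=(\eps_1,\ldots,\eps_p,\gamma)$ of $G$ acts linearly on $V$ and on $W$ by
\begin{align*}
(\varrho(g)Q)(K_1,\ldots,K_p)&=Q(\eps_{\gamma(1)}K_{\gamma(1)},\ldots,\eps_{\gamma(p)}K_{\gamma(p)}),\\
\tilde\varrho(g)\,\zf(s_1,\ldots,s_p)&=\Big(\prod_{j=1}^p\eps_j^{s_{\gamma^{-1}(j)}}\Big)\,\zf(s_{\gamma^{-1}(1)},\ldots,s_{\gamma^{-1}(p)}).
\end{align*}

\begin{Th}[Fischler]\label{main}
Let $R$ be as in \eqref{series} and satisfy \eqref{cv}. Let $\chi:H\to\C^*$ be a character of a subgroup $H$ of $G$, and suppose that $\varrho(g)R=\chi(g)R$ for all $g\in H$. Then the series \eqref{series} is a $\K$-linear combination of $1$ and multiple zeta values of depth at most $p$, such that:
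\begin{itemize}
\item the indices satisfy $(a)$, and also $(b)$ and $(c)$ if \eqref{sep} holds;
\item the depth $p$ part is $\varphi(x)$, where $x\in W'_\K$ and $\tilde\varrho(g)x=\chi(g)x$ for all $g\in H$.
\end{itemize}
\end{Th}

\subsection{Proof of the Main Theorem}\label{s32}

Take the expansion of Theorem \ref{dec}, so that $x=\Phi(R)$; this is the same element $x$ as in \cite{F}. It suffices to prove that $\Phi\circ\varrho(g)=\tilde\varrho(g)\circ\Phi$ for all $g\in G$, since then $\tilde\varrho(g)x=\Phi(\chi(g)R)=\chi(g)x$ for $g\in H$.

For $\eps=\pm1$ and $t\in\C$, the substitution $k\mapsto\eps k+t$ preserves polynomials and sends $(k+a)^{-s}$ to $\eps^s(k+\eps(a+t))^{-s}$. Therefore
\begin{equation}\label{sign}
c_s\big(f(\eps k+t)\big)=\eps^sc_s(f).
\end{equation}
In particular, the formula defining $\Phi$ remains valid with $K_i$ in place of $k_i$. The products $Q=\prod_if_i(K_i)$ span $V$, and $\varrho(g)Q=\prod_jf_{\gamma^{-1}(j)}(\eps_jK_j)$. By \eqref{sign},
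$$\Phi(\varrho(g)Q)=\sum_{s'_1,\ldots,s'_p\geq1}\Big(\prod_{j=1}^p\eps_j^{s'_j}\,c_{s'_j}(f_{\gamma^{-1}(j)})\Big)\,\zf(s'_1,\ldots,s'_p).$$
On writing $s'_j=s_{\gamma^{-1}(j)}$, the right-hand side becomes $\tilde\varrho(g)\Phi(Q)$.\qed

\section{A Consequence for the Depth $p-1$ Part}\label{sec4}

Applying \eqref{rec} twice also gives the depth $p-1$ part. For $p=3$, since $c_{s'}(\bar f_3)=c_{s'}(f_3)$, the coefficient of $\zeta(s,s')$ in our expansion of $S(f_1,f_2,f_3)$ is
\begin{equation}\label{two}
c_s(h_1)\,c_{s'}(f_3)+c_s(f_1)\big(c_{s'}(h_2)+u_3(1)\,c_{s'}(f_2)\big).
\end{equation}

\begin{Cor}
Let $p=3$, and let $R$ satisfy \eqref{cv} and be odd in each of $K_1$ and $K_3$. Then \eqref{series} has an expansion as in Theorem \ref{dec} in which no $\zeta(s,s')$ with $s$ and $s'$ both even occurs.
\end{Cor}

\begin{proof}
In \S\ref{s24}, expand $P$ in monomials in the $K_i$ instead of the $k_i$. Each $(k_i+r_i)_{n_i+1}$ is an even or odd function of $K_i$. So in every resulting triple, $f_1$ is odd in $K_1$ and $f_3$ is odd in $K_3$. For even $s$ and $s'$, \eqref{sign} gives $c_s(f_1)=c_{s'}(f_3)=0$, and \eqref{two} vanishes.
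\end{proof}

In particular $\zeta(2,2)$ does not occur. Together with Theorem \ref{main}, this proves Conjecture 1.8 of \cite{F} for odd $n$, and Conjecture 4.2 of \cite{F} for the first of its four families. We make no claim about the other cases of these conjectures.

\end{document}
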